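# A short proof of the uniqueness of long limit models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boney and VanDieren proved that in a $\mu$-stable abstract elementary class with amalgamation, in which non-splitting is continuous and symmetric, limit models of cofinality at least $\kappa^*_\mu(\mathcal K)$ are unique over their base. We give a short, self-contained proof. It uses no reduced towers, no directed systems of towers, and no changes of index set. We also prove a converse: uniqueness of limit models for two different cofinalities implies symmetry.

## 1. Introduction

### The theorem

Let $\mathcal K$ be an abstract elementary class with strong submodel relation $\le$, and let $\mu\ge \mathrm{LS}(\mathcal K)$. In the following definitions all structures belong to $\mathcal K_\mu$, and $S(M)$ is the set of Galois types over $M$.

An extension $M$ of $N$ is *universal over* $N$ if every extension of $N$ embeds into $M$ over $N$. A *u-chain* is a sequence $(M_i)_{i<\gamma}$ in which $M_j$ is universal over $M_i$ whenever $i<j$. For a limit ordinal $\gamma<\mu^+$, a *$(\mu,\gamma)$-limit model over $N$* is the union of a continuous u-chain of length $\gamma$ starting at $N$.

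For $N\le M$, a type $r\in S(M)$ *splits* (that is, $\mu$-splits) *over* $N$ if there are $X_1,X_2$ between $N$ and $M$ and an isomorphism $h:X_1\to X_2$ over $N$ with $h(r{\restriction}X_1)\ne r{\restriction}X_2$.

The class has *$(\mu,\sigma)$-symmetry* if the following holds. Suppose that

- $N'$ is a $(\mu,\sigma)$-limit model over $N$, and $M$ is universal over $N'$;
- $a\in M\setminus N'$, and $\mathrm{tp}(a/N')$ does not split over $N$;
- $\mathrm{tp}(b/M)$ is non-algebraic and does not split over $N'$.

Then there is a limit model $Y$ over $N'$ such that $b\in Y$ and $\mathrm{tp}(a/Y)$ does not split over $N$. *Symmetry* means $(\mu,\sigma)$-symmetry for all limit $\sigma<\mu^+$.

**Theorem.** Assume the following.

1. $\mathcal K_\mu$ has amalgamation, joint embedding and no maximal models.
2. $\mathcal K$ is stable in $\mu$.
3. $\kappa:=\kappa^*_\mu(\mathcal K)<\mu^+$. Thus, if $(M_i)_{i<\gamma}$ is a continuous u-chain of regular length $\gamma\in[\kappa,\mu^+)$, then each non-algebraic type over its union does not split over some $M_i$.
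4. Non-splitting is continuous. That is, let $M$ be the union of a continuous u-chain $(M_i)_{i<\gamma}$ of limit length $\gamma<\mu^+$, let $N\le M_0$, and let $r\in S(M)$. If no $r{\restriction}M_i$ splits over $N$, then $r$ does not split over $N$.
5. $\mathcal K$ has $(\mu,\sigma)$-symmetry for some limit ordinal $\sigma<\mu^+$.

Let $\theta,\delta<\mu^+$ be limit ordinals of cofinality at least $\kappa$, and let $M_*\in\mathcal K_\mu$. Then every $(\mu,\theta)$-limit model over $M_*$ is isomorphic over $M_*$ to every $(\mu,\delta)$-limit model over $M_*$.

The case $\sigma=\delta$ is the main theorem of Boney and VanDieren [BV, Theorem 1.2].

### Previous proofs

The proof in [BV] follows the tower method of Shelah–Villaveces [SV], VanDieren [V1, V2] and Grossberg–VanDieren–Villaveces [GVV]. It shows that *reduced* towers are dense, are closed under unions and initial segments, and are continuous at large cofinalities. It then builds a tower that is both reduced and *relatively full*, enlarging the index set along the way.

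Vasey [Va, §5] simplified this method in the superstable case. Beard and Mazari-Armida [BM] adapted his version to strictly stable classes, using a uniqueness property stronger than the one known for non-splitting. Beard [Be] removed that requirement and obtained a theorem on abstract independence relations that implies the theorem of [BV]. All these proofs use full towers together with reduced towers or reduced chains of towers.

For good frames, Shelah [Sh, II.4.8] gave a different proof using a rectangular array of amalgams; see [Bo, §9] for details. A good frame has local character at every cofinality, so this result does not cover the strictly stable case.

### What is new

Our proof rests on two observations.

- A tower can be extended so that its union absorbs any prescribed model (Lemma 4 and Corollary 5). So towers need no top model, and there is no continuity at the top to prove.
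- If most positions of a tower are initially left unmarked, new types can later be recorded at those positions without changing the models or the index set.

We alternate these two operations $\delta$ times. The first makes the union a $(\mu,\delta)$-limit model, and the second makes it a $(\mu,\theta)$-limit model.

| In [BV] | Here |
|---|---|
| Density, unions and initial segments of reduced towers | Not needed |
| Continuity of reduced towers, via an auxiliary array and its diagonal | Not needed |
| Extension and amalgamation of towers by directed systems | One recursion on automorphisms (Lemma 4) |
| Strong types, parallelism, relative fullness, growing index sets | Invariant types placed on one fixed ordinal |

We import only the existence of universal extensions and the standard back-and-forth facts listed in Section 2. The proof also allows $\sigma$ to be arbitrary, even of cofinality below $\kappa$. Section 6, which the proof does not use, gives a converse that I have not found in the literature.

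Several ideas are borrowed. Towers come from [SV]. Using symmetry to move an element into an extension of a tower is the idea behind VanDieren's proof that reduced towers are continuous [V2], and behind the tower amalgamation lemma of [BV]. Bookkeeping on a fixed index set is in the spirit of [Sh, II.4.8]. Lemma 1 recasts the extension and uniqueness properties of non-splitting [V1, §I.4] in the first-order language of invariant types.

## 2. Conventions and standard facts

Assume hypotheses 1 and 2. We use two standard facts.

**Fact A** ([Sh, II.1.16], [GV, 2.9]). Every member of $\mathcal K_\mu$ has a universal extension in $\mathcal K_\mu$. Hence it has $(\mu,\gamma)$-limit models over it for every limit $\gamma<\mu^+$.

**Fact B** (back and forth; [SV, 1.3.6]). Any two $(\mu,\gamma)$-limit models over $N$ are isomorphic over $N$.

By amalgamation, if $N'\le N$, $M$ is universal over $N$, and $M\le M'$, then $M'$ is universal over $N'$. So any u-chain can be *made continuous* by replacing each term of limit index with the union of the earlier terms. Its first term may also be shrunk. Thus the union of any u-chain $(M_i)_{i<\gamma}$ of limit length $\gamma<\mu^+$ is a $(\mu,\gamma)$-limit model over every $N\le M_0$ in $\mathcal K_\mu$.

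We work in the usual local monster model $\mathfrak C$, the union of a continuous u-chain of length $\mu^+$ starting at $M_*$. From now on, a **model** is a strong submodel of $\mathfrak C$ of cardinality $\mu$. Between models, $\subseteq$ and $\le$ coincide by coherence.

Every subset of $\mathfrak C$ of size at most $\mu$ lies in a model. Every $\mathcal K_\mu$-extension of a model $M$ embeds into $\mathfrak C$ over $M$. By back and forth, every isomorphism between models extends to an automorphism of $\mathfrak C$. Write $\mathrm{Aut}_M$ for the group of automorphisms fixing $M$ pointwise. It follows that:

- types over $M$ correspond to orbits of $\mathrm{Aut}_M$;
- if $M$ is universal over $N$, then every model is mapped into $M$ by some member of $\mathrm{Aut}_N$;
- the witness $Y$ in the definition of symmetry can be taken inside $\mathfrak C$.

We also need the standard criterion for universality. We include its proof.

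**Fact C** ([Sh, II.1.16], [GV, 2.12]). Let $(A_\eta)_{\eta<\mu}$ be an increasing chain of models in which $A_{\eta+1}$ realizes every type over $A_\eta$. Then $\bigcup_\eta A_\eta$ is universal over $A_0$.

*Proof.* Shrinking the limit terms, we may assume that the chain is continuous. Let $X=\{c_\eta:\eta<\mu\}$ be a model containing $A_0$. We build an increasing continuous chain of embeddings $f_\eta:A_\eta\to\mathfrak C$ with $f_0=\mathrm{id}$ and $c_\eta\in f_{\eta+1}(A_{\eta+1})$.

Given $f_\eta$, extend it to an automorphism $g$. Choose $d\in A_{\eta+1}$ and $h\in\mathrm{Aut}_{A_\eta}$ with $h(d)=g^{-1}(c_\eta)$, and put $f_{\eta+1}=gh{\restriction}A_{\eta+1}$. At the end, the inverse of $\bigcup_\eta f_\eta$ embeds $X$ into $\bigcup_\eta A_\eta$ over $A_0$. ∎

## 3. Invariant types

A *global type* $p$ is a family of types $p|X\in S(X)$, one for each model $X$, compatible with restriction. It is *$N$-invariant* if $h(p|X)=p|h(X)$ for all $h\in\mathrm{Aut}_N$ and all models $X$. Let $\mathrm{Inv}(N)$ be the set of $N$-invariant global types. Note that $\mathrm{Inv}(N)\subseteq\mathrm{Inv}(N')$ when $N\le N'$.

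We will use the following observation several times.

> $(*)$ If $p\in\mathrm{Inv}(N)$, $a\models p|N$, and $X$ is any model, then $a\models p|h(X)$ for some $h\in\mathrm{Aut}_N$.

Indeed, let $a'$ realize $p$ over a model containing $N\cup X$, and choose $h\in\mathrm{Aut}_N$ with $h(a')=a$.

**Lemma 1.** Let $M$ be universal over $N$.

(a) If $p\in\mathrm{Inv}(N)$ and $N\le X$, then $p|X$ does not split over $N$.

(b) If $r\in S(M)$ does not split over $N$, there is exactly one $p\in\mathrm{Inv}(N)$ with $p|M=r$.

(c) Suppose that $p\in\mathrm{Inv}(N)$, $a\models p|M$ and $M\le Y$. If $\mathrm{tp}(a/Y)$ does not split over $N$, then $a\models p|Y$.

(d) $|\mathrm{Inv}(N)|\le\mu$.

*Proof.* (a) An isomorphism over $N$ between models extends to a member of $\mathrm{Aut}_N$.

(b) For a model $X\ge N$, choose $g\in\mathrm{Aut}_N$ with $g(X)\le M$. Invariance forces
$$p|X=g^{-1}\big(r{\restriction}g(X)\big),$$
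which proves uniqueness.

For existence, take this formula as a definition. If $g'$ is another choice, then $g'g^{-1}$ maps $g(X)$ onto $g'(X)$ over $N$. Since $r$ does not split over $N$, the two choices give the same value. Using one $g$ for both $X\le X'$ gives compatibility with restriction. Using $gh^{-1}$ for $h(X)$ gives invariance. Using the identity for $X=M$ gives $p|M=r$. Define $p$ on the remaining models by restriction.

(c) Since $Y$ is universal over $N$, (b) gives $p'\in\mathrm{Inv}(N)$ with $a\models p'|Y$. Then $p'|M=p|M$, so $p'=p$ by (a) and (b).

(d) By (a) and (b), the map $p\mapsto p|M$ is injective. By stability, $|S(M)|\le\mu$. ∎

From here through Section 5 we assume all the hypotheses of the theorem. The next lemma restates hypotheses 3, 4 and 5, and is the only place where they are used.

**Lemma 2.** In the first two statements, $(M_i)_{i<\gamma}$ is a u-chain of limit length $\gamma<\mu^+$ with union $U$.

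- **(Loc)** If $\mathrm{cf}(\gamma)\ge\kappa$, then every type over $U$ has the form $p|U$ for some $i<\gamma$ and $p\in\mathrm{Inv}(M_i)$.
- **(Cont)** If $p\in\mathrm{Inv}(M_0)$ and $a\models p|M_i$ for all $i<\gamma$, then $a\models p|U$.
- **(Sym)** Let $N\le M$ and $p,q\in\mathrm{Inv}(N)$. If $a\in M$ realizes $p|N$ and $c\models q|M$, then $a\models p|Y$ for some model $Y\supseteq N\cup\{c\}$.

*Proof.* (Loc) Pass to a cofinal subchain of length $\mathrm{cf}(\gamma)$ and make it continuous. The given type does not split over some term $N$ of this chain. For a non-algebraic type this is hypothesis 3. For an algebraic type, take any term containing its realization. Now $U$ is universal over $N$, and $N\le M_i$ for some $i$. Apply Lemma 1(b).

(Cont) Make the chain continuous, which only shrinks its terms. By Lemma 1(a) and hypothesis 4, $\mathrm{tp}(a/U)$ does not split over $M_0$. Apply Lemma 1(c) to $M_0\le M_1\le U$.

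(Sym) By $(*)$, there is a $(\mu,\sigma)$-limit model $N'$ over $N$ with $a\models p|N'$. Choose $M'\ge M$ universal over $N'$, and let $c'\models q|M'$. We first find a model $Y'\supseteq N'\cup\{c'\}$ with $a\models p|Y'$.

- If $a\in N'$, then $a$ is the only realization of $p|N'$. So any model $Y'\supseteq N'\cup\{c'\}$ works.
- If $c'\in M'$, take $g\in\mathrm{Aut}_N$ with $g(M')\le N'$. The only realization of $q|g(M')$ is $g(c')$, and $c'$ also realizes this type. So $c'=g(c')\in N'$, and $Y'=N'$ works.
- Otherwise, by Lemma 1(a), hypothesis 5 applies to $N,N',M',a,c'$. It gives $Y'\supseteq N'\cup\{c'\}$ such that $\mathrm{tp}(a/Y')$ does not split over $N$. By Lemma 1(c), $a\models p|Y'$.

Both $c'$ and $c$ realize $q|M$, so some $h\in\mathrm{Aut}_M$ sends $c'$ to $c$. Since $h$ fixes $a$ and $N$, the model $Y=h(Y')$ is as required. ∎

## 4. Towers absorb every model

Fix a limit ordinal $\alpha<\mu^+$ with $\mathrm{cf}(\alpha)\ge\kappa$.

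A **tower** $T$ is a $\le$-increasing sequence of models $(M_i)_{i<\alpha}$, not necessarily continuous, in which each index carries at most one mark. A **mark** at $i$ is a pair $(a_i,p_i)$ such that
$$p_i\in\mathrm{Inv}(M_i),\qquad a_i\in M_{i+1},\qquad a_i\models p_i|M_i .$$
We write $\bigcup T$ for the model $\bigcup_{i<\alpha}M_i$. We call $T$ a **u-tower** if $(M_i)_{i<\alpha}$ is a u-chain.

A tower $T'$ with models $M_i'$ **extends** $T$ if each $M'_i$ is universal over $M_i$, and every mark of $T$ is a mark of $T'$ at the same index. This relation is transitive.

**Lemma 3.** Let $\gamma<\mu^+$ be a limit ordinal, and let $T^j$ $(j<\gamma)$ be towers, each extending the earlier ones. Write $M^j_i$ for their models. Then the models $\bigcup_{j<\gamma}M^j_i$ $(i<\alpha)$, with all the marks of all the $T^j$, form a tower extending every $T^j$.

*Proof.* Suppose that $(a_i,p_i)$ is a mark of $T^k$. Then $p_i\in\mathrm{Inv}(M^k_i)$, and $a_i$ realizes $p_i$ over each term of the u-chain $(M^j_i)_{k\le j<\gamma}$. By (Cont), it realizes $p_i$ over their union. The other requirements are immediate. ∎

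We call this tower the *limit* of the sequence.

**Lemma 4 (Absorption).** Let $T$ be a tower.

(i) There is a u-tower $T'$ that extends $T$ and has the same marks.

(ii) If $T$ is a u-tower and $c\in\mathfrak C$, then $T'$ can be chosen with $c\in\bigcup T'$.

*Proof.* We prove both parts at once. Let $(M_i)_{i<\alpha}$ be the models of $T$. For (ii), use (Loc) to choose $e<\alpha$ and $q\in\mathrm{Inv}(M_e)$ with $c\models q|\bigcup T$. For (i), put $e=\alpha$. Define an increasing sequence of sets by
$$E_i=\begin{cases}M_i&\text{if } i<e,\\ M_i\cup\{c\}&\text{if } e\le i<\alpha.\end{cases}$$

We construct automorphisms $g_i$ $(i\le\alpha)$ and models $Z_i$ $(i<\alpha)$ such that:

(a) $g_i$ agrees with $g_k$ on $E_k$ whenever $k<i$;

(b) $Z_i$ is universal over a model containing $g_i(E_i)$ and all $Z_k$ with $k<i$;

(c) if $i$ is marked, then $a_i\models p_i|g_{i+1}^{-1}(Z_i)$.

Once $g_i$ is chosen, Fact A provides $Z_i$ satisfying (b). So we need only define the $g_i$. Let $g_0$ be the identity.

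*Successor step.* If $i$ is unmarked, put $g_{i+1}=g_i$. If $i$ is marked, there is a model $Y\supseteq E_i$ with $a_i\models p_i|Y$. For $i<e$, take $Y=M_i$. For $i\ge e$, apply (Sym) to $M_i\le M_{i+1}$, the types $p_i,q$, and the elements $a_i,c$.

Since $p_i\in\mathrm{Inv}(Y)$, observation $(*)$ gives $h\in\mathrm{Aut}_Y$ with $a_i\models p_i|hg_i^{-1}(Z_i)$. Put $g_{i+1}=g_ih^{-1}$. Then (c) holds, and (a) holds because $h$ fixes $E_i$ pointwise.

*Limit step, including $i=\alpha$.* Let $N=\bigcup_{k<i}M_k$. By (a), the union of the maps $g_k{\restriction}M_k$ $(k<i)$ is an isomorphism from $N$ onto a model. Extend it to an automorphism $f$. If $i\le e$, put $g_i=f$.

If $i>e$, let $c'=f^{-1}g_e(c)$. For $e\le k<i$, the automorphism $f^{-1}g_k$ fixes $M_k$ pointwise and, by (a), sends $c$ to $c'$. Hence $c'\models q|M_k$. By (Cont) applied to the u-chain $(M_k)_{e\le k<i}$, we get $c'\models q|N$. Since also $c\models q|N$, some $h\in\mathrm{Aut}_N$ sends $c$ to $c'$. Then $g_i=fh$ satisfies (a).

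*Conclusion.* Put $M'_i=g_\alpha^{-1}(Z_i)$. By (a) and (b), these models form a u-chain, and $M'_i$ contains $E_i$ and is universal over $M_i$. In case (ii), this gives $c\in M'_e$.

Finally, let $i$ be marked. The automorphism $g_\alpha^{-1}g_{i+1}$ fixes $M_{i+1}$ pointwise, so it fixes $a_i$ and preserves $p_i$. Applying it to (c) gives $a_i\models p_i|M'_i$. Thus $(a_i,p_i)$ is also a mark for the new chain. ∎

**Corollary 5.** For every tower $T$ and every model $P$, there is a u-tower $T'$ that extends $T$, has the same marks, and satisfies $P\le\bigcup T'$.

*Proof.* Enumerate $P$ as $\{c_\xi:\xi<\mu\}$. We build u-towers $T_\xi$ $(\xi\le\mu)$ with the same marks as $T$, each extending $T$ and the earlier ones. Obtain $T_0$ from Lemma 4(i). Obtain $T_{\xi+1}$ from Lemma 4(ii), with $c_\xi\in\bigcup T_{\xi+1}$. At limit stages, apply Lemma 3 and then Lemma 4(i). Take $T'=T_\mu$. ∎

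## 5. Proof of the theorem

By Fact B, it suffices to construct one model that is both a $(\mu,\delta)$-limit and a $(\mu,\theta)$-limit over $M_*$.

All products below are ordinal products. Put $\rho=\mu\cdot\delta$ and $\alpha=\rho\cdot\mu\cdot\theta$. Then $\alpha<\mu^+$ and $\mathrm{cf}(\alpha)=\mathrm{cf}(\theta)\ge\kappa$, so Section 4 applies. The ordinal $\alpha$ is partitioned into the blocks $[\rho\beta,\rho(\beta+1))$ for $\beta<\mu\theta$. Block $\beta$ is in turn partitioned into the sets
$$I(\beta,j)=\{\rho\beta+\mu j+\xi:\xi<\mu\}\qquad(j<\delta),$$
each of size $\mu$. We reserve $I(\beta,j)$ for stage $j$.

**Construction.** We build u-towers $T^j$ $(j<\delta)$, with models $M^j_i$, each extending the earlier ones. At stage $j$ we start from a tower $R$. For $j=0$, it is the constant sequence $M_*$ with no marks. For successor $j$, it is the preceding tower. For limit $j$, it is the limit of the earlier towers. We then perform two steps.

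1. *Absorb.* By Corollary 5, extend $R$, without new marks, to a u-tower whose union is universal over $\bigcup R$. Call its models $M^j_i$.
2. *Mark.* For each $\beta<\mu\theta$, assign distinct indices in $I(\beta,j)$ to the types in $\mathrm{Inv}(M^j_{\rho\beta})$. This is possible by Lemma 1(d), and these indices are still unmarked. If $p$ is assigned the index $i$, choose $a\in M^j_{i+1}$ realizing $p|M^j_i$, and put the mark $(a,p)$ at $i$.

In step 2, the element $a$ exists because $M^j_{i+1}$ is universal over $M^j_i$. Also $p\in\mathrm{Inv}(M^j_i)$ because $i\ge\rho\beta$. So the result is a u-tower $T^j$ extending $R$.

Let $T$ be the limit of $(T^j)_{j<\delta}$. Write $M_i$ for its models, and put $M=\bigcup T$.

**$M$ is a $(\mu,\delta)$-limit over $M_*$.** By step 1, the models $\bigcup T^j$ $(j<\delta)$ form a u-chain. They contain $M_*$, and their union is $M$.

**$M$ is a $(\mu,\theta)$-limit over $M_*$.** Put $A_\beta=M_{\rho\beta}$ for $\beta<\mu\theta$. We claim that $A_{\beta+1}$ realizes every $r\in S(A_\beta)$.

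The model $A_\beta$ is the union of the u-chain $(M^j_{\rho\beta})_{j<\delta}$, and $\mathrm{cf}(\delta)\ge\kappa$. By (Loc), $r=p|A_\beta$ for some $j<\delta$ and $p\in\mathrm{Inv}(M^j_{\rho\beta})$. At stage $j$ we placed a mark $(a,p)$ at some $i\in I(\beta,j)$. It is still a mark of $T$, so $a\in M_{i+1}$ and $a\models p|M_i$. Since
$$A_\beta\le M_i\le M_{i+1}\le A_{\beta+1},$$
the element $a$ realizes $r$ in $A_{\beta+1}$. This proves the claim.

By Fact C, $A_{\mu(\zeta+1)}$ is universal over $A_{\mu\zeta}$ for every $\zeta<\theta$. So the models $A_{\mu\zeta}$ $(\zeta<\theta)$ form a u-chain. They contain $M_*$, and their union is $M$. This completes the proof of the theorem. ∎

## 6. A converse

**Proposition 6.** Assume only hypotheses 1 and 2. Suppose there are infinite regular cardinals $\theta<\delta\le\mu$ such that, for every $N\in\mathcal K_\mu$, the $(\mu,\theta)$-limit and $(\mu,\delta)$-limit models over $N$ are isomorphic over $N$. Then $\mathcal K$ has symmetry.

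*Proof.* Take $\mathfrak C$ to contain the configuration for which symmetry is to be checked. We first prove (Sym). Let $N,M,p,q,a,c$ be as in its statement.

By assumption, there are u-chains $(A_i)_{i<\theta}$ and $(B_j)_{j<\delta}$ that start at $N$ and have the same union. For each $i<\theta$, choose $a_i\in A_{i+1}$ realizing $p|A_i$. Since $\theta<\mathrm{cf}(\delta)$, some $B_j$ contains all the $a_i$. Choose $b\in B_{j+1}$ realizing $q|B_j$, and then choose $i$ with $b\in A_i$. We now have
$$a_i\models p|A_i,\qquad b\in A_i,\qquad b\models q|B_j,\qquad a_i\in B_j.$$
Both $a_i$ and $a$ realize $p|N$. After moving $A_i,B_j,a_i,b$ by a member of $\mathrm{Aut}_N$, we may assume that $a_i=a$.

Let $b'$ realize $q$ over a model containing $B_j\cup M$. Then $b$ is conjugate to $b'$ over $B_j$, and $b'$ is conjugate to $c$ over $M$. Both $B_j$ and $M$ contain $N\cup\{a\}$. So some automorphism $h$ fixes $N\cup\{a\}$ pointwise and sends $b$ to $c$. The model $h(A_i)$ witnesses (Sym).

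Now let $N,N',M,a,b$ be as in the definition of $(\mu,\sigma)$-symmetry, for any $\sigma$. By Lemma 1(b), there are $p\in\mathrm{Inv}(N)$ and $q\in\mathrm{Inv}(N')$ with $a\models p|N'$ and $b\models q|M$. Applying (Sym) over $N'$ gives a model $Y\supseteq N'\cup\{b\}$ with $a\models p|Y$. By $(*)$, there is a limit model $Y'$ over $Y$, and hence over $N'$, with $a\models p|Y'$. By Lemma 1(a), $\mathrm{tp}(a/Y')$ does not split over $N$. ∎

Suppose that hypotheses 1–4 hold and $\kappa<\mu$. Taking $\theta=\kappa$ and $\delta=\kappa^+$ in Proposition 6 shows that the conclusion of the theorem is *equivalent* to symmetry. If $\kappa=\mu$, only one cofinality is involved, and the conclusion holds by back and forth alone.

Vasey [Va, §2] records two open questions about $\mu$-superstable classes: whether they must have symmetry, and whether uniqueness of limit models can be proved without assuming symmetry. Proposition 6 shows that for uncountable $\mu$ these are the same question. We do not settle that question here.
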